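# Flow trees and Legendrian contact homology for fronts with arbitrary singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ekholm showed that the contact homology of a Legendrian submanifold $L\subset J^1(M)$ can be computed from rigid flow trees if $\dim L\le 2$, or if the front of $L$ has only cusp edges. We treat arbitrary front singularities in every dimension. After a Legendrian isotopy near the higher singularities, no holomorphic disk or flow tree starting at an original Reeb chord reaches them. The rigid disks and trees are then in bijection, and the rigid trees determine the contact homology algebra of $L$ up to tame isomorphism.

## 1. Introduction

Fix a closed $n$-manifold $M$ and give $J^1(M)=T^*M\times\mathbb R$ the contact form $dz-p\,dq$. The contact homology of a closed Legendrian submanifold $L\subset J^1(M)$ is the homology of a differential graded algebra (DGA) $\mathcal A(L)$. Its generators are the Reeb chords of $L$, and its differential counts rigid holomorphic disks in $T^*M$ [Ch, EES3]. Ekholm [E, Theorem 1.1] put these disks in bijection with rigid flow trees, which are objects of finite dimensional Morse theory. For $n>2$ his theorem requires that the front of $L$ have only cusp edges. The main result of this paper (Theorem 1.1) computes $\mathcal A(L)$ from flow trees without that requirement.

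The known way around the requirement is to remove the higher singularities. By Entov [En] and Álvarez-Gavela [AG2] this is possible when a homotopy obstruction vanishes; see also [AD]. The obstruction need not vanish, see Section 7. For surfaces, flow trees near swallow tails, cone points and $D_4^-$-points were studied in [E, RS], [DR1] and [CN], respectively. We know of no earlier flow tree computation of $\mathcal A(L)$ which covers all Legendrian submanifolds of dimension $n>2$.

To state the result we need some notation. Let $\Pi\colon J^1(M)\to M$ be the base projection. Let $\Sigma\subset L$ be the singular set of $\Pi|_L$, and let $\Sigma'\subset\Sigma$ consist of the points which are not cusp edge points. Let $\mathcal Q$ be the set of Reeb chords of $L$. We use coefficients in $R=\mathbb Z_2[H_1(L)]$ and make no assumption on the Maslov class. All disks and trees have exactly one positive puncture, and we say that they *start* there. Write $s_\lambda(q,p,z)=(q,\lambda p,\lambda z)$. Fix any metric $g_0$ on $M$ and any $B>1$, and let $\mathcal G$ be the set of metrics $g$ with $B^{-1}g_0<g<Bg_0$. The word *generic* is explained in Subsection 2.1. It excludes no Legendrian isotopy class.

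**Theorem 1.1.** *Let $L\subset J^1(M)$ be a generic closed Legendrian submanifold of any dimension, and let $U\subset L$ be a neighborhood of $\Sigma'$. There is a Legendrian isotopy, $C^\infty$-small outside $U$, from $L$ to a submanifold $L^\flat$ whose set of Reeb chords is $\mathcal Q\sqcup\mathcal S\sqcup\mathcal W$, where the chords in $\mathcal S$ are shorter than all others, such that the following hold.*

*(a) For $g\in\mathcal G$, the lift of a flow tree of $L^\flat$ starting in $\mathcal Q\cup\mathcal S$ meets no singularities other than cusp edges. For $g$ in an open dense set $\Omega\subset\mathcal G$, no such tree has negative formal dimension, and those of dimension $0$ are rigid and finite in number.*

*(b) For $g\in\Omega$ and all small $\lambda>0$ there are a $C^0$-small Legendrian deformation $\tilde L^\flat_\lambda$ of $s_\lambda(L^\flat)$ and an almost complex structure $J_\lambda$, regular for disks starting in $\mathcal Q\cup\mathcal S$, with the following property. The rigid $J_\lambda$-holomorphic disks on $\tilde L^\flat_\lambda$ starting in $\mathcal Q\cup\mathcal S$ are in bijection with the rigid flow trees of $L^\flat$ starting there.*

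*(c) For $c\in\mathcal Q\cup\mathcal S$, let $\partial_{\rm tr}c\in R\langle\mathcal Q\cup\mathcal S\rangle$ count the rigid trees which start at $c$ and have no puncture in $\mathcal W$. There is a graded $R$-algebra map $\varepsilon\colon R\langle\mathcal S\rangle\to R$ which vanishes on chords of nonzero degree and satisfies $\varepsilon(\partial_{\rm tr}y)=0$ for $y\in\mathcal S$. For every such $\varepsilon$, substituting $\varepsilon(y)$ for each $y\in\mathcal S$ turns $\partial_{\rm tr}$ into a differential on $R\langle\mathcal Q\rangle$, and the resulting DGA is tame isomorphic to $\mathcal A(L)$.*

*In particular, the contact homology of every closed Legendrian submanifold of $J^1(M)$ can be computed by counting rigid flow trees.*

Parts (a) and (b) are proved in Subsection 6.2, and (c) in Subsection 6.3. The coefficients of the equations for $\varepsilon$ are themselves tree counts. If $\Sigma'=\emptyset$, one takes $\mathcal S=\mathcal W=\emptyset$ and recovers Ekholm's theorem for one positive puncture, which we use in the proof.

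The best possible statement would be Ekholm's bijection for a generic $L$ itself, with no isotopy. We do not prove that. Our isotopy is large on $U$ and relies on an h-principle. We also do not describe the disks starting in $\mathcal W$; part (c) shows that they are not needed.

### 1.1. Outline and statement of a confinement theorem

We never analyze disks or trees near $\Sigma'$. Instead we keep them away from it.

**Theorem 1.2.** *In Theorem 1.1 there is a compact set $X\subset L^\flat$, near which the front has only cusp edges, with the following property. It contains the boundary of every $J_\lambda$-holomorphic disk, and the lift of every flow tree, which starts in $\mathcal Q\cup\mathcal S$, whatever the dimension of the disk or tree.*

Section 2 contains definitions and the results we quote. In Section 3 we use that $\Sigma'$ has codimension two, so that it lies in a subcritical Liouville domain. We wrap a collar around $\Sigma'$ by the Reeb flow on the boundary of that domain. This creates the chords in $\mathcal W$, and we show that their degrees are very large compared to their lengths.

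In Section 4 we show that a long oscillating wrapping is a barrier for disks and trees. In Section 5 we reduce the singularities of the wrapped collar to cusp edges, which is unobstructed. In Section 6 we assemble the proofs, and Section 7 gives an example.

Two of these ideas have precedents. Positivity of degrees near subcritical handles goes back to [Y], and Dimitroglou Rizell [DR2] recovers a DGA as a quotient by such chords. Modifying a front in order to confine flow trees is used in [HS, RS].

## 2. Disks, trees, and quoted results

In Subsections 2.1 and 2.2 we fix conventions and prove an estimate for the Maslov class. In Subsection 2.3 we state the results used later.

### 2.1. Conventions

We write $\bar y$ for the image of $y\in J^1(M)$ in $T^*M$, and $\ell(c)$ for the length of a chord $c$. We call $L$ *generic* if the following hold.

- $\bar L$ has only transverse double points, and no chord has an endpoint in $\Sigma$.
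- $\Pi|_L$ has finite fibers.
- The compact set $\Sigma'$ lies in a finite union of submanifolds of codimension at least $2$.

These conditions hold after a small perturbation, by jet transversality. For the second, function germs with a non-isolated critical point have infinite codimension [AGV].

Flow trees are defined as in [E, Definition 2.10]. An edge is a curve $x(t)$ in $M$ with two continuous lifts to $L$, smooth off a finite set, such that $\dot x$ is the $g$-dual of $-(p^+-p^-)$. The area of a tree is the sum over its edges of $\int|p^+-p^-|_g\,|dx|_g$. For both disks and trees, the area is the length of the positive chord minus the lengths of the negative ones.

We fix capping paths, so that a disk has a class $A\in H_1(L)$ and contributes a monomial $t^Ab_1\cdots b_k$. The DGA is $\mathbb Z$-graded with $|t^A|=-\mu(A)$, where $\mu$ is the Maslov class. If $L$ is disconnected, we fix a base point and a Maslov potential there on each component, and a capping path means a pair of paths to base points.

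### 2.2. Adiabatic almost complex structures

Let $\mathcal K=\{|p|\le P\}$, where $P=\max_L|p|+3$. Unless stated otherwise, lengths are measured with $g_0$ and its Sasaki metric. For $0<\lambda\le1$ and a vector $v$ with horizontal and vertical parts $v^h$ and $v^v$, put
$$\|v\|_\lambda^2=\lambda^{-1}|v^h|^2+\lambda|v^v|^2 .$$
Let $\omega=d(p\,dq)$ and $C_0=8B$. A tamed almost complex structure $J$ is *$\lambda$-adiabatic* if
$$\|v\|_\lambda^2\le C_0\,\omega(v,Jv)\quad\text{on }\mathcal K .$$

Let $J^{g'}$ be the structure induced by a metric $g'$. Then $s_\lambda^*J^{g_0}$ is $\lambda$-adiabatic for all $\lambda$. If $(4B)^{-1}g_0\le g'\le 4Bg_0$ and $J$ is uniformly close to $J^{g'}$, then $s_\lambda^*J$ is $\lambda$-adiabatic for small $\lambda$.

A $2$-form $\Omega_0$ which is supported in $\mathcal K$ and vanishes on the cotangent fibers is bounded in the norm $\|\cdot\|_\lambda$, uniformly in $\lambda$. Hence
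$$|\Omega_0(v,Jv)|\le C\,\omega(v,Jv)\tag{2.1}$$
for all adiabatic $J$, where $C$ depends only on $\Omega_0$ and $C_0$.

**Lemma 2.1.** *There are a neighborhood $\mathcal N\subset\{|p|<P-2\}$ of $\bar L$ and a constant $C_1$ with the following property. Let $Z$ be obtained from $L$ by a Legendrian isotopy in $\mathcal N\times\mathbb R$ along which the chords in $\mathcal Q$ persist. Assume that the capping paths of all other chords project to contractible loops in $\mathcal N$. Then every disk $u$ on $Z$ of class $A$, holomorphic for an adiabatic $J$, satisfies*
$$|\mu(A)|\le C_1\operatorname{Area}(u).$$

*Proof.* Represent $\mu$ by a closed $1$-form on $L$ which vanishes near the chord endpoints and has integral $0$ along each capping path. It extends to a closed form $\mu_0$ near $\bar L$.

Since $\Pi|_L$ has finite fibers, $M$ is covered by balls $B_i$ such that $\mu_0=dF_i$ near the part of $\bar L$ over $B_i$, with $F_i$ supported in $\mathcal K$. Let $\chi_i$ be a subordinate partition of unity and put $\hat\mu=\sum\chi_i\,dF_i$. Then $\hat\mu=\mu_0$ on a neighborhood $\mathcal N$ of $\bar L$, and $d\hat\mu=\sum d\chi_i\wedge dF_i$ vanishes on the fibers. Now $\mu(A)=\int_{\partial u}\hat\mu=\int_ud\hat\mu$, and (2.1) applies. ∎

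We enlarge $C_1$ so that the degree of each $a\in\mathcal Q$ has absolute value at most $C_1\ell(a)$. We also fix $T\ge1$ with $\ell(a)\le T$ for all $a\in\mathcal Q$.

### 2.3. Quoted results

**Theorem 2.2** (Ekholm [E, Theorems 1.1–1.3 and Section 4]). *Let $L'\subset J^1(M)$ be a closed Legendrian submanifold whose front has only cusp edges. After a small perturbation of $L'$, there is an open dense set of metrics $g$ for which no flow tree has negative dimension, and the trees of dimension $0$ are rigid and finite in number. For such $g$, for small deformation parameters, and then for small $\lambda$, there are a deformation $\tilde L'_\lambda$ of $s_\lambda(L')$ and a regular $J_\lambda$ whose rigid disks are in bijection with the rigid trees.*

We need the following properties of his construction. Write $Z'=s_\lambda^{-1}(\tilde L'_\lambda)$. Here "close" means arbitrarily close for small parameters.

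**(E1)** $J_\lambda$ is uniformly close to $J^{g'}$. To get $g'$, one first replaces $g$ near the self-intersections of the caustic $\Pi(\Sigma)$ by a metric in which the branches are orthogonal, and then makes a $C^0$-small change.

**(E2)** $Z'$ is $C^0$-close to $L'$ and has the same base projection. It has the same Reeb chords, and the height differences near them are unchanged. On a compact part of $L'$ which embeds in $T^*M$, points of $\bar Z'$ at small distance $d$ are joined in $\bar Z'$ by a path of length at most $Kd$, uniformly in all parameters.

**(E3)** The boundary of each rigid disk, as a curve in $Z'$, is close to the lift of the corresponding tree.

**Remark 2.3.** These properties come from the construction in [E] rather than from the statement of its main theorem. Two choices in it must be made suitably.

For (E1), $J_\lambda$ is conjugate to $J^{g'}$ by a diffeomorphism $C^1$-close to the identity [E, §4.1.5 and §4.3]. The orthogonalization is [E, Remark 3.17]. The changes of metric near chords, cusp edges and vertices are $C^0$-small. Along an edge of a rigid tree the metric is rescaled in the flow direction, by a factor governed by the variation of the length of the gradient between consecutive plateau points [E, §§4.2.5–4.2.8]. We make this factor close to $1$ by adding enough plateau points, each treated as in [E, §4.2.1].

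For (E2), $Z'$ arises in two steps [E, §§4.1.1–4.1.2]. First, local functions are replaced by Taylor polynomials in small neighborhoods, which keeps the parametrization uniformly bi-Lipschitz. Second, the parabola $(u^2/2,u)$ transverse to a cusp edge is replaced by a rounded curve $(u^2/2,\gamma_\lambda(u)/\lambda)$. We take $\gamma_\lambda$ odd and non-decreasing, with $|\gamma_\lambda(u)|\ge c\lambda|u|$ for a fixed $c>0$. On such curves, arc length is bounded by a fixed multiple of distance.

Property (E3) is contained in [E, Theorem 1.3] and its proof.

A *tangential rotation* of a Legendrian embedding $f$ is a compactly supported homotopy $G_t$ of its field of tangent planes through fields of Legendrian planes along $f$.

**Theorem 2.4** (Álvarez-Gavela [AG1, Theorem 1.15], [AG2, Theorem 1.11]). *Let $G_t$ be a tangential rotation of $f$.*

*(H1) For any polyhedron $Y$ of positive codimension, there is a contact isotopy $\varphi_t$ such that the tangent planes of $\varphi_t\circ f$ are close to $G_t$ near $Y$.*

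*(H2) If $G_1$ is transverse to the fibers of the front projection, there is a contact isotopy $\varphi_t$ such that the front of $\varphi_1\circ f$ has only cusp edges.*

*In both cases $\varphi_t$ can be taken arbitrarily $C^0$-small, and fixed near any closed set near which $G_t$ is constant.*

**Theorem 2.5** (Sha [Sha]). *A compact $n$-manifold built from handles of index at most $n-2$ has a metric of positive sectional curvature whose boundary has positive mean curvature.*

Finally, we use the invariance proof for $\mathcal A(L)$ [Ch, EES1, EES2, EES3] in the following form; see also [DS].

**Theorem 2.6.** *Along a generic path of Legendrian submanifolds and almost complex structures, the DGA changes at finitely many moments. At each of them it changes by a graded isomorphism $\Phi$, after stabilization by the pair of chords which is born or dies, if there is one. For each generator $c$, the monomials of $\Phi(c)-c$ arise from $c$ by one or more substitutions. Each substitution replaces a letter by the monomial of a non-constant holomorphic disk which starts at that letter and exists at that moment. Here the two chords of a birth or death are not distinguished.*

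## 3. Wrapping and degree counts

In Subsection 3.1 we construct a contact hypersurface around $\Sigma'$. In Subsection 3.2 we wrap $L$ along it and estimate the degrees of the new chords. We assume that $\Sigma'\ne\emptyset$ and that $U$ contains no chord endpoint.

### 3.1. A collar around the higher singularities

Choose a compact neighborhood of $\Sigma'$ in $U$ with smooth boundary and without closed components. On it, choose a Morse function which is maximal on the boundary and whose critical values are ordered by index. For a generic gradient field, the ascending manifolds of the critical points of index at least $n-1$ miss $\Sigma'$, since they have dimension at most $1$. The descending flow therefore carries $\Sigma'$ into the union of the handles of index at most $n-2$.

Flowing back, we obtain a handlebody $N\subset U$ with handles of index at most $n-2$ and with $\Sigma'\subset\operatorname{int}N$. Give $N$ a metric as in Theorem 2.5.

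Let $d$ be the distance to $\partial N$ and let $d_0$ be small. Define $\Psi=\chi(-d)$ to be $\exp(-1/(d_0-d))$ where $d<d_0$, and $0$ elsewhere. Then $\Psi=0$ near $\Sigma'$, and
$$\operatorname{Hess}\Psi=\chi''\,\nabla d\otimes\nabla d+\chi'\,\mathrm{II}.$$
Here $\mathrm{II}$ is the second fundamental form of the level sets of $d$, which has positive trace. For a unit vector $v$ we have $|\mathrm{II}(v,v)|\le C(1-\langle v,\nabla d\rangle^2)$, and $\chi''\ge C\chi'$ if $d_0$ is small. So the trace of $\operatorname{Hess}\Psi$ on $v^\perp$ is at least $\chi'\operatorname{tr}\mathrm{II}$.

On $T^*N$ let $E=\frac12|p|^2+\Psi$ and $V=\{E=E_0\}$, where $0<E_0<\max\Psi$. Put $S=\operatorname{Rm}(\cdot,p)p+\operatorname{Hess}\Psi$, where $\operatorname{Rm}$ is the curvature tensor. At each point of $V$, either $p\neq0$ or $\chi'>0$. By compactness there is $c_0>0$ such that
$$\operatorname{tr}(S|_{v^\perp})\ge c_0\tag{3.1}$$
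for all $(x,p)\in V$ and all unit vectors $v$ with $p\in\mathbb Rv$.

Let $\beta=p\,dx-\kappa\,d\big(p(\nabla\Psi)\big)$, with $\kappa>0$ small. The derivative of $E$ along the Liouville field of $\beta$ is
$$|p|^2-\kappa\operatorname{Hess}\Psi(p,p)+\kappa|\nabla\Psi|^2,$$
which is positive on $V$. So $\beta|_V$ is a contact form. Its Reeb flow $\phi^\theta$ is a positive reparametrization of the Hamiltonian flow of $E$.

The Liouville field projects to $\kappa\nabla\Psi$ and is tangent to the zero section. For small $\kappa$, its flow identifies $([1,21]\times V,\ \rho\,\beta|_V)$ with a region in $T^*(\operatorname{int}N)$, where $\rho$ is the first coordinate. This region meets $N$ in the collar $[1,21]\times\Lambda$, where $\Lambda=V\cap N$ is Legendrian in $V$.

We write $L[a,b]=[a,b]\times\Lambda$ and $L[a]=\{a\}\times\Lambda$. Let $X_a$ be the closed side of $L[a]$ in $L$ which does not contain $\Sigma'$. We regard these as subsets of the abstract manifold $L$, so they make sense for any embedding of $L$. The front of $L$ has only cusp edges near $X_1$.

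### 3.2. Wrapping

A *profile* is an embedded curve $(\rho(t),\theta(t))$ in $[1,21]\times\mathbb R$ from $(21,0)$ to $(1,0)$ with two properties:

- $\theta=0$ wherever $\rho\notin[7,19]$;
- if $t_1<t_2$ and $\rho(t_1)=\rho(t_2)$, then $\dot\theta>0$ on $[t_1,t_2]$.

Given a profile, replace the collar in the zero section of $T^*N$ by the immersion
$$(t,y)\mapsto\big(\rho(t),\phi^{\theta(t)}(y)\big),\qquad y\in\Lambda .$$
It pulls $\beta$ back to $\rho\,d\theta$, so the result is an exact Lagrangian immersion of $N$.

A double point consists of parameters $t_1<t_2$ with the same $\rho$, together with a Reeb chord $\gamma$ of $\Lambda\subset V$ of length $l=\theta(t_2)-\theta(t_1)$. The height difference there is $\int_{t_1}^{t_2}\rho\,d\theta\in(0,21\,l]$. Hence the Legendrian lift to $J^1(N)$ is embedded, and $t_2$ gives the upper endpoint. We call its Reeb chords *wrapping chords*.

The lift inherits a Maslov potential from the zero section, so each wrapping chord $x$ has a degree $|x|$. If $x$ is degenerate, we define $|x|$ as the least degree of a nearby transverse pair of graded Lagrangian planes. Then $|x|$ is lower semicontinuous.

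**Lemma 3.1.** *There is $c>0$, independent of the profile, such that $|x|\ge c\,\ell(x)$ for every wrapping chord $x$.*

*Proof. Step 1: reduction to a Morse index.* At the double point, the two tangent planes are $d\phi^{\theta_j}(T\Lambda)\oplus l_j$, $j=1,2$, where $l_j$ is the tangent line of the profile. Let $\alpha_j\in\mathbb R$ be the angle of $l_j$, followed continuously along the profile. Since $\dot\theta>0$ on $[t_1,t_2]$, we have $|\alpha_2-\alpha_1|<\pi$.

Keep $\gamma$ fixed and vary $(\rho,\theta_1,\alpha_1,\alpha_2)$ subject to this inequality. The dimension of the intersection of the planes is constant, except that it is larger by one where $\alpha_1=\alpha_2$. So the degree takes at most two consecutive values on this family.

For every $A>0$, the family contains the pair of planes tangent to $\phi^1_{H_A}(N)$ and $N$ at the end of $\gamma$. Here $\phi^1_{H_A}$ is the time one flow of
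$$H_A=l\rho+\tfrac A2(\rho-1)^2 .$$
Write $\rho-1=b\,(E-E_0)$ near $V$, with $b>0$. On $V$, the fiberwise Hessian of $H_A$ is
$$\pi\mapsto lb|\pi|^2+2l\,db(\pi)\langle p,\pi\rangle+Ab^2\langle p,\pi\rangle^2,$$
which is positive definite for large $A$.

The Lagrangian action of $H_A$ on broken extremals is then a local generating family for $\phi^1_{H_A}(N)$. Its fiber index is the Maslov potential, see [Du]. The degree of this pair of planes is therefore $i_A-1$, where $i_A$ is the Morse index of $\gamma$ for the action on paths with free endpoints. We conclude that
$$|x|\ge i_A-2\quad\text{for all large }A.\tag{3.2}$$

*Step 2: the index form.* Parametrize $\gamma$ as an orbit $q\colon[0,\tau]\to N$ of $E$, so that $\nabla_t\dot q=-\nabla\Psi$. Then $\tau\ge l\min_V b$. The second variation of the action is
$$I_A(\xi)=\int_0^\tau\max_\pi\Big(2\langle\pi,\nabla_t\xi\rangle-|\pi|^2-\langle S\xi,\xi\rangle-\tfrac2b\,db\,dE-\tfrac{Ab}{l}\,dE^2\Big)dt .$$
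Here $db$ and $dE=\langle\dot q,\pi\rangle+d\Psi(\xi)$ are evaluated on the variation $(\xi,\pi)$.

The zeros of $\dot q$ are simple, because $\nabla\Psi\ne0$ on $\Lambda$, and they include $0$ and $\tau$. Away from them, as $A\to\infty$, the maximum decreases to the maximum under the constraint $dE=0$. So $I_A(\xi)$ decreases to
$$I_\infty(\xi)=\int_0^\tau\Big(|\nabla_t\xi|^2-\langle S\xi,\xi\rangle-\frac{\big(\langle\dot q,\nabla_t\xi\rangle+d\Psi(\xi)\big)^2}{|\dot q|^2}\Big)dt\ \in[-\infty,\infty).$$
If $I_\infty<0$ on the unit sphere of a finite dimensional space of fields, then by compactness the same holds for $I_A$ when $A$ is large.

*Step 3: negative directions.* The line field $\mathbb R\dot q$ extends smoothly over the zeros of $\dot q$. Let $e_1,\dots,e_{n-1}$ be an orthonormal frame of its orthogonal complement such that each $\nabla_te_i$ lies in the line field. Differentiating $\langle\dot q,e_i\rangle=0$ gives $\langle\dot q,\nabla_te_i\rangle=d\Psi(e_i)$. By (3.1), for any function $f$,
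$$\sum_iI_\infty(fe_i)=\sum_i\int\Big(\dot f^2-f^2\langle Se_i,e_i\rangle-3f^2|\nabla_te_i|^2\Big)dt\le\int\big((n-1)\dot f^2-c_0f^2\big)dt .$$
The right side is negative for $f=1$. It is also negative for a suitable bump function on any interval of length $\tau_0$, where $\tau_0$ depends only on $n$ and $c_0$. We obtain $k=\max(1,\lfloor\tau/\tau_0\rfloor)$ fields with disjoint supports on which $I_\infty<0$. They satisfy $d\Psi(\xi)=0$ at $t=0$ and $t=\tau$.

Add two fields for which the pair of endpoint values of $d\Psi(\xi)$ is $(1,0)$ and $(0,1)$, respectively. Any linear combination involving them has $I_\infty=-\infty$, since $|\dot q|^{-2}$ is not integrable at the endpoints. Thus $i_A\ge k+2$ for large $A$. By (3.2), $|x|\ge k\ge\tau/(2\tau_0)$. Since $\ell(x)\le21\,l$, the lemma follows. ∎

We now transfer the wrapping to $J^1(M)$. Scale the fibers of $T^*N$ by a small $\eta>0$, and apply a Weinstein neighborhood embedding of $\bar N$ with image in $\mathcal N$ and disjoint from the rest of $\bar L$. Then
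$$p\,dq=\eta\beta+dG$$
for some function $G$. We extend $G$ and $\rho$ to bounded Lipschitz functions on $T^*M$. Sets defined by inequalities on $\rho$ are always taken inside $[1,21]\times V$.

Each profile now gives a Legendrian embedding of $L$. It is unchanged on $X_{19}$, and translated vertically on the inner side of $L[7]$. Its chords are those in $\mathcal Q$ and the wrapping chords.

Give each wrapping chord a capping path in $N$ which projects to a contractible loop in the Weinstein neighborhood. Its degree in $J^1(M)$ is then the degree in Lemma 3.1, while its length has been multiplied by $\eta$. We fix $\eta$ so small that, for all profiles,
$$|x|>C_1\,\ell(x)\quad\text{for every wrapping chord }x.\tag{3.3}$$

## 4. Barriers for disks and trees

In Subsection 4.1 we follow a disk or tree from its positive puncture to a given boundary point. In Subsection 4.2 we choose the profile. In Subsection 4.3 we prove that $L[4]$ cannot be reached.

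### 4.1. Cuts

Let $Z$ be a closed Legendrian submanifold on which $|p|\le P-2$. For $y_0,y_1\in Z$, the *action* of a path $\gamma$ in $T^*M$ from $\bar y_0$ to $\bar y_1$ is
$$\Big|z(y_1)-z(y_0)-\int_\gamma p\,dq\Big| .$$
Its *base length* is the length of its projection to $M$.

Consider a disk on $Z$ which is holomorphic for a $\lambda$-adiabatic $J$, or a flow tree of $Z$ for some $g\in\mathcal G$. For trees we set $\lambda=0$. Let $a$ be the positive puncture, and let $y\in Z$ be a point of the boundary or of the lift which is not a chord endpoint.

We construct an interval of times $\tau$ and a continuous non-decreasing function $s(\tau)$. For all but finitely many $\tau$, we also construct points $y_0(\tau),y_1(\tau)\in Z$ and numbers $w(\tau),H(\tau)\ge0$, such that the following hold.

1. At the initial time, $y_0$ and $y_1$ are the endpoints of $a$, $H=\ell(a)$ and $w=0$. At the final time, $y_0=y_1=y$ and $H=w=0$.
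2. $H$ is non-increasing, and $w\,ds\le-C_0\,dH$.
3. If $w\le1$, then $\bar y_0$ and $\bar y_1$ are joined by a path of length at most $w$, base length at most $\lambda w$, and action $H$.

For a disk $u$, identify the source with $\mathbb R\times[0,1]$ so that $a$ lies at $-\infty$ and $y$ at $+\infty$. Let $\tau$ range over $[-\infty,\infty]$, and let $y_j(\tau)$ be the lift of $u(\tau,j)$. Let $H(\tau)$ be the area to the right of $\tau$ plus the lengths of the negative punctures to the right of $\tau$. Put
$$w^2=\frac{C_0}{\lambda}\int_0^1\omega(u_\tau,u_t)\,dt,\qquad ds=\lambda w\,d\tau .$$
Property 1 follows from exponential convergence at the ends, and property 2 is immediate.

By the Cauchy–Schwarz inequality, the part of the path $u(\tau,\cdot)$ in $\mathcal K$ has length at most $w$ and base length at most $\lambda w$. If $w\le1$, the path therefore stays in $\mathcal K$. Its action is $H$ by Stokes' theorem. This is property 3.

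For a tree, follow the path in the tree from $a$ to the point below $y$, and adjoin an initial and a final time. Let $s$ be arc length and let $y_0,y_1$ be the two lifts. Let $w$ be their distance in the fiber and $H$ their height difference. At a vertex, $H$ drops by the areas and the negative punctures of the side branches. Properties 2 and 3 follow from the flow equation.

Put $\sigma=s-H$, a non-decreasing function.

**Lemma 4.1.** *Let $\alpha$ be a $1$-form which is supported in $\mathcal K$ and vanishes on vertical vectors. Let $f\colon Z\to\mathbb R$ satisfy $df=\alpha|_Z$, and $|f(c^+)-f(c^-)|\le\ell(c)$ for each chord $c$ with endpoints $c^\pm$. If $\tau<\tau'$ and $w\le1$ at both times, then*
$$|f(y_0(\tau'))-f(y_0(\tau))|\le C_\alpha\big(\sigma(\tau')-\sigma(\tau)+\lambda\big).$$
*The constant $C_\alpha$ depends only on $\alpha$ and $C_0$, and not on $Z$.*

*Proof.* For a disk, averaging gives $t\in(0,1)$ such that the part of $u([\tau,\tau']\times\{t\})$ in $\mathcal K$ has base length at most $s(\tau')-s(\tau)$. Apply Stokes' theorem to $\alpha$ on $[\tau,\tau']\times[0,t]$.

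The bottom side contributes the change of $f$, up to the jumps at negative punctures. The top side contributes at most $C(s(\tau')-s(\tau))$, and the other two sides at most $C\lambda$. Since $d\alpha$ vanishes on the fibers, (2.1) bounds its integral by a constant times the area. The area and the jumps together are at most $H(\tau)-H(\tau')$.

For a tree, integrate $\alpha$ along the lift from $y_0(\tau)$ to $y_0(\tau')$. The main path contributes at most $C(s(\tau')-s(\tau))$. Each edge of a side branch is traversed twice, in opposite directions, so it contributes at most $C\int|p^+-p^-|\,|dx|$. These terms and the jumps add up to at most $C(H(\tau)-H(\tau'))$. ∎

### 4.2. Choice of the profile

The order of the following choices matters.

**The inner collar.** Choose $w_0\le1$ less than half the distance from $\{3.5\le\rho\le4.5\}$ to the complement of $\{3<\rho<5\}$.

Each $y\in L[4]$ is isolated in its fiber of $\Pi|_L$. So there are a function $F$ supported in $\{3.5<\rho<4.5\}$ and a function $\chi$ on $M$ such that $\chi F=1$ near $\bar y$ and $\chi\,dF=0$ near $\bar L$. Finitely many such pairs suffice for all $y\in L[4]$. Let $C_F$ be the largest constant given by Lemma 4.1 for the forms $F\,d\chi$, and put $r=1/(4C_F)$.

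For a Legendrian embedding $Z$ of $L$ and $\lambda\ge0$, consider paths with endpoints on $L[3,5]\subset Z$, base length at most $\lambda$, and action at least $h$. Let $\mathfrak l_{Z,\lambda}(h)$ be the minimum of $w_0$ and the infimum of their lengths. Put
$$\Theta(Z,\lambda)=\int_0^{h_0}\frac{dh}{\mathfrak l_{Z,\lambda}(h)} .$$

Suppose that points of the projection of $L[3,5]$ at small distance $d$ are joined within $\bar Z$ by paths of length at most $Kd$. Then the isoperimetric inequality gives
$$\mathfrak l_{Z,\lambda}(h)\ge c\sqrt h\quad\text{for }h\le 1.\tag{4.1}$$
This applies to $Z=L$. We can therefore fix $h_0<\min(1,r)$, smaller than the lengths of all chords in $\mathcal Q$, such that $\Theta(L,0)<r/C_0$.

**Lemma 4.2.** *Suppose that $Z_k\to Z$ in $C^0$, that $\lambda_k\to0$, and that (4.1) holds for $(Z_k,\lambda_k)$ with a uniform constant. Then $\limsup\Theta(Z_k,\lambda_k)\le\Theta(Z,0)$.*

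*Proof.* The endpoints of competing paths subconverge to two points of $Z$ in one fiber with height difference at least $h$. Hence $\liminf\mathfrak l_{Z_k,\lambda_k}(h)\ge\mathfrak l_{Z,0}(h)$. By (4.1) the integrands have a common integrable bound, so Fatou's lemma applies. ∎

**The oscillating part.** Let $\zeta=z-G$, so that $d\zeta=\eta\rho\,d\theta$ on the wrapped collar. Let $G_0$ bound $|G|$, and also $|z|$ on $L$. Put $D=4G_0+2T+10$. Choose $w_1\le1$ such that
$$(\operatorname{Lip}G+P)\,w_1\le\frac{h_0}4,\qquad(\operatorname{Lip}\rho)\,w_1\le\frac{h_0}{16D}.\tag{4.2}$$
Let $C_z$ be the constant of Lemma 4.1 for the form $p\,dq$, cut off near $\partial\mathcal K$. Choose an integer
$$m>2C_z\,\big(T+C_0T/w_1+r\big).\tag{4.3}$$

We now describe the profile.

- It descends from $\rho=21$, and $\theta$ increases precisely while $16<\rho<19$.
- On the way, it oscillates in $17\le\rho\le18$ along a graph $\rho=\varrho(\zeta)$, with $|\varrho'|\ge1/(2D)$ on each interval $[jD+1,(j+1)D-1]$, $1\le j\le m$.
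- Outside the oscillation, $\rho$ is strictly decreasing.
- The total increase of $\zeta$ is $2(m+2)D$.
- Afterwards $\theta$ returns monotonically to $0$ while $7\le\rho\le8$.

Because $8\le16/2$, the return loses at most half of the gain in $\zeta$. So $\zeta\ge(m+2)D$ from there on, and in particular on $L[4]$.

Let $L^w$ be the resulting Legendrian submanifold. It is joined to $L$ through profiles: first straighten $\rho(t)$ on the oscillating interval by linear interpolation with a decreasing function, then scale $\theta$ to $0$. Since $L[3,5]$ is only translated vertically, $\Theta(L^w,0)=\Theta(L,0)$.

### 4.3. Confinement

**Proposition 4.3.** *There is $\delta>0$ with the following property. Let $Z$ be a chord generic Legendrian embedding which is $\delta$-close to $L^w$ in $C^0$. Let $0\le\lambda<\delta$ and assume that $\Theta(Z,\lambda)<r/C_0$. Consider a disk or tree on $Z$ as in Subsection 4.1 which starts at a chord $a$ with $a\in\mathcal Q$ or $\ell(a)<h_0$. Then its boundary or lift does not meet $L[4]$.*

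*Proof.* We take $\delta<\min(w_0,r,1/(2C_z))$ and shrink it as needed. Write $\mathfrak l=\mathfrak l_{Z,\lambda}$. Since $\Theta$ is finite, $\mathfrak l(h)>0$ for $h>0$. Hence no chord has both endpoints on $L[3,5]$, and so none has an endpoint on $L[4]$. Suppose that the disk or tree passes through $y\in L[4]$, and use the cuts of Subsection 4.1.

*Step 1: small heights cannot travel far.* Choose $(F,\chi)$ with $\chi F(\bar y)=1$ and put $f=\chi F$. For small $\delta$ we have $df=F\,d\chi$ on $Z$. Let $I$ be the set of times at which $H<h_0$ and $s$ is within $r$ of its final value. If $\tau\in I$ and $w(\tau)\le w_0$, then Lemma 4.1 gives
$$|f(y_0(\tau))-1|\le C_F(r+h_0+\lambda)<1 .$$
So $\bar y_0(\tau)\in\operatorname{supp}F$, and both $y_0(\tau)$ and $y_1(\tau)$ lie on $L[3,5]$. By property 3, $w\ge\mathfrak l(H)$. This inequality is trivial when $w>w_0$, so it holds on all of $I$.

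By property 2,
$$\int_Ids\le C_0\int_I\frac{-dH}{\mathfrak l(H)}\le C_0\,\Theta(Z,\lambda)<r .$$
Since $s$ is continuous, it follows that $I=\{H<h_0\}$, and this set has $s$-measure less than $r$.

The initial time is not in $I$, because there $w=0<\mathfrak l(H)$. This excludes $\ell(a)<h_0$, so $a\in\mathcal Q$.

*Step 2: large heights cannot pass the oscillation.* Call a time *regular* if $w\le w_1$ and $H\ge h_0$, or if it is the final time. The initial time is regular. By Step 1 and property 2, the other times have $s$-measure at most $r+C_0T/w_1$.

Consider the $m$ windows
$$[\,jD+D/2,\ jD+D/2+1\,],\qquad1\le j\le m .$$
We claim that $z(y_0(\tau))$ lies in no window at a regular time. At the final time it lies above all windows. Suppose that it lies in the $j$-th window at another regular time. Then $|z(y_1)-z(y_0)|\le T+1$, so $\zeta(y_0)$ and $\zeta(y_1)$ lie in $[jD+2,(j+1)D-2]$.

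On $L^w$, such values of $\zeta$ occur only on the oscillating part. So for small $\delta$,
$$|\rho(\bar y_i)-\varrho(\zeta(y_i))|\le\frac{h_0}{16D},\qquad i=0,1.$$
By property 3 and (4.2), $|\zeta(y_1)-\zeta(y_0)|\ge3h_0/4$. Therefore
$$|\rho(\bar y_1)-\rho(\bar y_0)|\ge\frac{3h_0}{8D}-\frac{h_0}{8D}>(\operatorname{Lip}\rho)\,w_1 .$$
This contradicts property 3 and proves the claim.

At a regular time, let $\Xi$ be the number of windows below $z(y_0(\tau))$. It is $0$ at the initial time and $m$ at the final time. By Lemma 4.1 with $f=z$, any two regular times satisfy
$$|\Delta\Xi|\le C_z\,\Delta\sigma+\tfrac12 .$$
As $\Xi$ is integer valued, it is a locally constant and $2C_z$-Lipschitz function of $\sigma$ on the set of values that $\sigma$ takes at regular times. Its total change is thus at most $2C_z$ times the measure of the complement of that set in its convex hull. This measure is at most the $s$-measure of the non-regular times plus the total drop of $H$. Hence $m\le2C_z(r+C_0T/w_1+T)$, which contradicts (4.3). ∎

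## 5. Fronts and perturbations

In Subsection 5.1 we simplify the singularities of the wrapped collar. In Subsection 5.2 we prepare the result for Theorem 2.2.

### 5.1. Simplifying the wrapped collar

The following relative statement is a consequence of Theorem 2.4. The argument is modeled on the prescription of singularities in [AG2].

**Lemma 5.1.** *Let $f_t\colon L\to J^1(M)$, $0\le t\le1$, be a Legendrian isotopy. Let $C\subset L$ be a compact domain and $A\subset\operatorname{int}C$ a finite set. Assume that:*

- *$f_0$ has only cusp edges near $C$, and they are transverse to $\partial C$;*
- *near each component of $\partial C$, $f_t$ is a vertical translate of $f_0$;*
- *$f_1$ is non-singular at $A$.*

*Then an arbitrarily $C^0$-small Legendrian isotopy, supported near $C$ and fixed near $A$, takes $f_1$ to an embedding which has only cusp edges near $C$ and equals $f_1$ outside $C$.*

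*Proof.* For a Legendrian embedding $f$, the vertical tangent spaces form a Lagrangian field $V(f)$ in $TL\otimes\mathbb C$. The embedding is non-singular where $V(f)$ is transverse to $TL$. Homotopies of $V(f)$ correspond to tangential rotations. The planes transverse to a given one form a contractible set.

*The points of $A$.* We may precede $f_t$ by an isotopy, so we can assume that $f_0$ is non-singular at $A$. Then the path $V(f_t)$ has a Maslov index at each $a\in A$. A first Reidemeister move along a small sphere creates two cusp spheres. If $a$ ends up on the middle sheet, its index changes by $\pm1$, and both signs are available. So we may assume that all these indices vanish. The path $V(f_t)$ is then homotopic near $A$, with fixed endpoints, to a path of transverse fields.

*Tilting.* Let $Y$ be the cusp locus of $f_0$ in $C$. Consider a Legendrian germ along $Y$ for which $\Pi|_Y$ is an immersion. It determines a line in the symplectic normal plane of $Y$, and it is singular exactly where this line is vertical.

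Turning the line in the positive direction by an angle less than $\pi$ changes a germ with a cusp edge along $Y$ into a non-singular germ. Call this *tilting*. Conversely, any non-singular germ can be *untilted* to a germ with a cusp edge along $Y$ of given co-orientation.

These isotopies of germs are stationary on $Y$, so they are generated by Hamiltonians which vanish to second order on $Y$. Cutting off in a thin neighborhood of $Y$ gives $C^0$-small Legendrian isotopies. They can be patched along $Y$ by a partition of unity.

*Restoring the cusp edge.* Tilt $f_0$ along $Y$ to get $f_0'$, and apply the same tilt to $f_1$ near $\partial C$ to get $f_1'$. The fields $V(f_0')$ and $V(f_1')$ are joined by a path which is constant near $\partial C$.

Apply (H1) along $Y$ to the reverse of this path. We get $f_2'$, non-singular along $Y$. Over $Y$, the total path from $V(f_0')$ to $V(f_2')$ is homotopic to a path of transverse fields. Untilt $f_2'$ along $Y$, undoing the earlier tilt near $\partial C$. The result $f_2$ has a cusp edge along $Y$, co-oriented as for $f_0$.

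Untilting makes sense for every transverse field along $Y$ and depends continuously on the field. Hence, near $Y$, the path from $V(f_0)$ to $V(f_2)$ is homotopic to a path of fields which are transverse off $Y$. Its reverse therefore gives a tangential rotation of $f_2$ on $\operatorname{int}C\setminus Y$ which is supported away from $Y\cup A\cup\partial C$ and ends transverse to the fibers. Now apply (H2). ∎

### 5.2. Closing up and controlling angles

Near a cusp locus $Y$ there are coordinates $(y,u)$, $y\in Y$, in which
$$\Pi(y,u)=\exp_{\Pi(y)}\big(u^2\nu(y)\big),\qquad z=f(y,u^2)+u^3k(y,u^2),\quad k>0.\tag{5.1}$$
Here $\nu$ is a unit normal of the caustic, and $f$ and $k$ are smooth. Conversely, let $\Pi$ be a map whose only singularities are folds with two-sided fold locus. Any function $z$ of the form (5.1) near the folds lifts $\Pi$ to a Legendrian immersion with only cusp edges.

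**Lemma 5.2.** *Let $X$ be a compact subset of a Legendrian submanifold, and assume that the front has only cusp edges near $X$. Then a neighborhood of $X$ is contained in a closed Legendrian submanifold $L'$ with only cusp edges.*

*Proof.* Choose a compact domain $X^+$ containing $X$ in its interior, with cusp locus $Y^+$, such that $X^+$ meets $\{|u|\le u_0\}$ in $Y^+\times[-u_0,u_0]$. The immersion $\Pi|_{Y^+}$ extends to a co-oriented immersion of the double $DY^+$: take the rounded boundary of a thin one-sided neighborhood.

Glue $DY^+\times[-u_0,u_0]$ to $X^+$, shrinking $u_0$ if necessary. Extend $\Pi$ by (5.1) and round the corners. The fold locus is now closed, and $\Pi$ is an immersion near the boundary. So $\Pi$ extends to the double of this manifold, with an additional fold along the boundary.

Extend $z$ from a neighborhood of $X$ so that it has the form (5.1) near all folds. A generic such extension gives an embedding. ∎

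The next lemma keeps the orthogonalization in (E1) within fixed bounds.

**Lemma 5.3.** *Let $L'$ be closed, with only cusp edges and with self-transverse caustic. There are Legendrian isotopies of $L'$ after which the branches of the caustic are $g_0$-orthogonal up to any prescribed error. They can be taken arbitrarily $C^0$-small and supported arbitrarily near the cusp locus. They can be cut off by any function which is independent of $u$ near the cusp locus.*

*After these isotopies, two points in one fiber near a common cusp point satisfy $|\Delta z|\le K|\Delta p|^2$, with $K$ independent of how small the isotopy is.*

*Proof.* We first construct isotopies $\psi_t$ of $M$ which make the caustic almost orthogonal. They will have arbitrarily small speed, and $d\psi_t^{\pm1}$ will be uniformly bounded.

Use descending induction on the multiplicity of intersection. Along the locus of multiplicity $j$, polar decomposition gives a positive definite automorphism $Q$ of the normal bundle which makes the $j$ unit conormals orthonormal. Near the deeper loci $Q$ is already close to the identity, and we cut it off there.

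In a thin tubular neighborhood, use the maps $v\mapsto Q^{t\,b(|v|)}v$. Here $b$ is a cut-off function which equals $1$ near $0$, and $|v|\,b'(|v|)$ is small. The derivatives of these maps and of their inverses are bounded independently of the radius of the neighborhood. So the angles met in the next step are bounded below independently of that radius, and the induction continues.

Next, lift $\psi_t$ to the immersed neighborhood $Y\times(-\varrho_0,\varrho_0)$ of the caustic. Multiply the time $t$ by a cut-off function which equals $1$ on the middle half of this neighborhood. If the speed of $\psi_t$ is much smaller than $\varrho_0$, we still get diffeomorphisms with bounded derivatives. The same holds if we also multiply $t$ by a function of $y$.

Extend the function $f$ in (5.1) to this neighborhood. On the part of $L'$ near $Y$, subtract the $1$-jet of $f$, apply the cotangent lift of the diffeomorphism, and add the $1$-jet of $f$ again.

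Since $|p-df|\le C\sqrt{\varrho_0}$ on the support, this isotopy is $C^0$-small. It preserves $\Delta z$ for the pairs $(y,\pm u)$, and it changes $|\Delta p|$ by a bounded factor. This gives the last statement. ∎

## 6. From trees to contact homology

In Subsection 6.1 we construct $L^\flat$. In Subsection 6.2 we compare disks and trees, and in Subsection 6.3 we identify the DGA.

### 6.1. Construction of $L^\flat$

Perturb $L^w$ slightly, so that its wrapping chords are non-degenerate and have non-singular endpoints. Let $\mathcal W$ be the set of these chords.

Apply Lemma 5.1 to the isotopy from $L$ to $L^w$. Take $C$ to be a small perturbation of $L[6,20]$, and take $A$ to be the set of endpoints of the chords in $\mathcal W$. The result has only cusp edges near $X_1$, and it is unchanged on $L[3,5]$. By Lemma 5.2, a neighborhood of $X_1$ lies in a closed $L'$ with only cusp edges.

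Now make $L'$ generic, apply Lemma 5.3, and make the small perturbation required by Theorem 2.2. Perform the same isotopies on our embedding of $L$, cut off in $L[1,2]$. The result is $L^\flat$. It agrees with $L'$ near $X_2$.

If these isotopies are small enough, $L^\flat$ is $\delta/2$-close to $L^w$. By Lemmas 4.2 and 5.3, we also have
$$\Theta(L^\flat,0)<r/C_0.\tag{6.1}$$

All isotopies after the wrapping, including the one in Subsection 6.2, are $C^0$-small. Apart from $C^\infty$-small perturbations, they preserve the height differences near the chords in $\mathcal Q\cup\mathcal W$. So any chord which they create has endpoints close together in $L$. We call such chords *short* and give them short capping paths.

We take the isotopies so small that, at all times, short chords are shorter than $h_0$, than $1/C_1$, and than all chords in $\mathcal Q\cup\mathcal W$. Let $\mathcal S$ be the set of short chords of $L^\flat$. They were all created by Lemma 5.1, so their endpoints lie in $X_5$.

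### 6.2. Proofs of Theorem 1.2 and Theorem 1.1 (a), (b)

Take $X=X_4$. No chord has endpoints on different sides of $L[4]$. By (6.1) and Proposition 4.3, the lift of a flow tree of $L^\flat$ which starts in $\mathcal Q\cup\mathcal S$ lies in $X_4$. Such a tree is a tree of $L'$. Theorem 2.2 now gives (a), with $\Omega$ the set of metrics in $\mathcal G$ to which that theorem applies.

Let $g\in\Omega$. The branches of the caustic of $L'$ are almost $g_0$-orthogonal. Hence they are exactly orthogonal for a metric $C^0$-close to $g_0$: in coordinates adapted to the branches, delete the corresponding off-diagonal entries of the dual metric, and patch by a partition of unity.

Use this metric near the self-intersections in (E1). Then $(4B)^{-1}g_0\le g'\le4Bg_0$, and $J=s_\lambda^*J_\lambda$ is $\lambda$-adiabatic for small $\lambda$.

By (E2), $Z'$ has the same base projection as $L'$. Let $\tilde z$ be its height function. Let $\chi$ equal $1$ near $X_3$, vanish outside $X_2$, and be independent of $u$ near the cusp locus. The functions
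$$z+t\chi(\tilde z-z),\qquad0\le t\le1,$$
have the form (5.1) near the folds. So they define a $C^0$-small Legendrian isotopy from $L^\flat$ to an embedding $Z$ which agrees with $Z'$ near $X_3$. We may assume that $Z$ is chord generic. Put $\tilde L^\flat_\lambda=s_\lambda(Z)$.

By (E2), the estimate (4.1) holds for $Z$ with a uniform constant. Lemma 4.2 and (6.1) then give $\Theta(Z,\lambda)<r/C_0$ for small parameters. By Proposition 4.3, every $J$-holomorphic disk on $Z$ which starts in $\mathcal Q\cup\mathcal S$ has its boundary in $X_4$. This proves Theorem 1.2.

Such a disk is a disk on $Z'$, so $J$ is regular for these disks. If the disk is rigid, then by (E3) its tree has lift in $X_3$, and so it is a tree of $L^\flat$.

Conversely, a rigid tree of $L^\flat$ which starts in $\mathcal Q\cup\mathcal S$ has lift in $X_4$. By (E3) its disk on $Z'$ has boundary in $X_3$, and so it is a disk on $Z$. Thus the bijection of Theorem 2.2 restricts to the bijection in (b). By (E3) it preserves punctures and classes in $H_1(L)$. ∎

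### 6.3. Proof of Theorem 1.1 (c)

Perturb $J$ slightly, so that it is generic for all disks on $Z$. Proposition 4.3 still applies, and regularity on $Z'$ is an open condition. So the counts of disks starting in $\mathcal Q\cup\mathcal S$ do not change.

Join $L$ to $Z$ by the isotopies above. Join $J^{g_0}$ to $J$ through adiabatic structures: first decrease the scale from $1$ to $\lambda$, then move the metric linearly from $g_0$ to $g'$, and finally make a small change. Perturb the whole path slightly so that Theorem 2.6 applies.

At each moment, every chord is in $\mathcal Q$, a wrapping chord, or short. The inequality (3.3) persists, by lower semicontinuity of the degree. Chords are born and die in pairs of wrapping chords or pairs of short chords.

Define the length of a monomial by
$$\ell(t^Ac_1\cdots c_k)=|\mu(A)|/C_1+\textstyle\sum_i\ell(c_i).$$
By Lemma 2.1, the monomial of a disk which starts at $c$ has length at most $\ell(c)$. So the differentials, and the maps $\Phi^{\pm1}$ of Theorem 2.6, do not increase length. This has two consequences.

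1. They send a short chord to a sum of monomials which contain only short chords and have $\mu(A)=0$.
2. If $x$ is a wrapping chord, every monomial of $\Phi^{\pm1}(x)$ contains a wrapping chord or a short chord of nonzero degree. Indeed, any other monomial of length at most $\ell(x)$ has degree at most $C_1\ell(x)$, and this is less than $|x|$ by (3.3).

By 1, the short chords generate a sub-DGA. Call a graded $R$-linear augmentation $\varepsilon$ of it, with values in $R$, *admissible* if it vanishes on chords of nonzero degree. Let $\pi_\varepsilon$ be the $R$-algebra map onto $R\langle\mathcal Q\rangle$ which is the identity on $\mathcal Q$, equals $\varepsilon$ on short chords, and is $0$ on wrapping chords. We show that the following holds along the whole path.

> $(*)$ An admissible $\varepsilon$ exists. For each admissible $\varepsilon$, the kernel of $\pi_\varepsilon$ is a differential ideal, and the quotient DGA is tame isomorphic to $\mathcal A(L)$.

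At the start all chords are in $\mathcal Q$, so $(*)$ holds.

Consider a stabilization by generators with $\partial e_1=e_2$, both short or both wrapping. Admissible augmentations restrict to the smaller DGA, and they extend from it by zero. In either case $\pi_\varepsilon(e_2)=0$, and the quotient does not change. So $(*)$ holds before the stabilization if and only if it holds after.

Consider an isomorphism $\Phi$ as in Theorem 2.6. By 1, the map $\varepsilon\mapsto\varepsilon\Phi$ is a bijection between admissible augmentations. Define an endomorphism of $R\langle\mathcal Q\rangle$ by $\bar\Phi(a)=\pi_\varepsilon\Phi(a)$. Since $\bar\Phi(a)-a$ involves only chords shorter than $a$, it is a tame automorphism. We have
$$\pi_\varepsilon\circ\Phi=\bar\Phi\circ\pi_{\varepsilon\Phi}.$$
This holds on $\mathcal Q$ by definition, on short chords by 1, and on wrapping chords by 2. So $\Phi$ carries $\ker\pi_{\varepsilon\Phi}$ onto $\ker\pi_\varepsilon$ and induces $\bar\Phi$ on the quotients. Hence $(*)$ is preserved, and it holds for $(Z,J)$.

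The short chords of $Z$ are those in $\mathcal S$, and possibly others in the cut-off region $L[2,3]$. By Proposition 4.3, a disk which starts at a short chord does not cross $L[4]$. So the sub-DGA of short chords is the free product of the sub-DGAs generated by these two sets. An admissible augmentation of $R\langle\mathcal S\rangle$ therefore exists, and each one extends to all short chords.

By (b), the differential on $R\langle\mathcal S\rangle$ is $\partial_{\rm tr}$, and $\pi_\varepsilon(\partial a)=\pi_\varepsilon(\partial_{\rm tr}a)$ for $a\in\mathcal Q$. Thus $(*)$ gives (c). ∎

## 7. An example

We give a Legendrian submanifold to which [E, Theorem 1.1] does not apply after any isotopy. The map $A\mapsto AA^T/\sqrt3$ embeds $L=SU(3)/SO(3)$ as a Legendrian submanifold of the unit sphere $S^{11}$ in the space of complex symmetric $3\times3$ matrices. Removing a point of the sphere, we regard $L$ as a submanifold of $J^1(\mathbb R^5)\subset J^1(M)$, for any closed $5$-manifold $M$. Then $\Pi|_L$ is null-homotopic.

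Suppose that an isotopic embedding had only cusp edges. Then $\Pi^*TM$ would arise from $TL$ by cutting along the two-sided cusp locus and regluing by the reflection in its normal direction. The two bundles would thus differ stably by a line bundle. Since $L$ is simply connected, $TL$ would be stably trivial. But $w_2(L)\ne0$.

So every front in this isotopy class has higher singularities. The same holds for every other Legendrian embedding of $SU(3)/SO(3)$ in $J^1(\mathbb R^5)$. Theorem 1.1 applies to all of them.
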